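# Finite braid group orbits of five monodromy matrices: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tykhyy classified the finite braid group orbits of five $SL(2,\mathbb C)$ matrices without a common eigenvector. His proof is a computer search that starts from the computer classification for four matrices. We give a direct proof that uses neither search, nor Hodge theory. For four matrices we need only two coarse facts: a bound on the orders of Dehn twists, which comes from cyclotomic integers, and a sum rule for eigenvalues. For five matrices, Galois conjugation and an inequality between rotation angles then leave a few cases that are settled by hand.

## 1. Introduction

A Fuchsian system
$$\frac{dY}{dz}=\sum_{k=1}^n\frac{A_k}{z-z_k}\,Y,\qquad A_k\in\mathfrak{sl}(2,\mathbb C),\qquad \sum_k A_k=0,$$
has monodromy matrices $M_1,\dots,M_n\in SL(2,\mathbb C)$ with product $I$, defined up to common conjugation. When two poles change places during an isomonodromic deformation, the tuple undergoes the *braiding*
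$$(M_k,M_{k+1})\mapsto(M_kM_{k+1}M_k^{-1},M_k).$$
Algebraic solutions of the Garnier system therefore give finite orbits of the braid group.

**Def.** Two tuples are *equivalent* if they are related by braidings, common conjugation and sign changes of entries. Since signs are free, we also allow the product $-I$. $\square$

**Def.** A tuple is *triangular* if its entries have a common eigenvector. It is *proper* if it is not triangular and no entry is $\pm I$. A matrix is *quasi-unipotent* if its eigenvalues are roots of unity. $\square$

**Def.** A *reduction* of a 5-tuple is $(M_1,M_2,M_3,M_4M_5)$, formed from any tuple of its orbit. $\square$

Reductions of a finite orbit have finite orbits, because braidings of the first three entries commute with reduction.

Our goal is the main result of [T], the list of finite orbits of non-triangular 5-tuples. Theorem 1 in Section 8 determines all such tuples. Apart from tuples with a scalar entry and tuples generating a finite group, there are one dihedral family, two one-parameter families and four isolated orbits. Its proof uses only classical facts. Theorem 2 in Section 9 divides the tetrahedral, octahedral and icosahedral tuples into the orbits tabulated in [T]. Earlier work is discussed in Section 10.

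## 2. Trace formalism

We use the following classical facts; see [G] for the trace identities.

* **(F1)** Commutation is an equivalence relation on non-scalar matrices, and commuting non-scalar matrices have the same eigenvectors.
* **(F2)** A non-triangular tuple is determined up to conjugation by the traces of the products $M_{i_1}\cdots M_{i_k}$ with $i_1<\dots<i_k<n$. All traces in the group it generates are integer polynomials in these.
* **(F3)** A non-triangular group with real traces is conjugate into exactly one of $SU(2)$ and $SL(2,\mathbb R)$. If it has only finitely many traces, it is finite (Burnside).
* **(F4)** An algebraic integer whose conjugates all lie in $(-1,1)$ is $0$. The conjugates of a totally positive algebraic integer have mean at least $1$, with equality only for the number $1$.

**Def.** A *curve* of an orbit is the product $M_1M_2$ in one of its tuples. Its *sides* are the groups $\langle M_1,M_2\rangle$ and $\langle M_3,\dots,M_n\rangle$. It is *degenerate* if one side is abelian. Its *twist* is the square of the first braiding, which conjugates $M_1,M_2$ by $M_1M_2$. Entries keep their labels under braiding, so each curve has a *type* $\{i,j\}$. $\square$

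For $n=5$, the traces in (F2) are traces of entries and curves, up to sign.

**Lemma 1.** *The $k$-th power of a twist fixes the conjugacy class of a tuple if and only if the curve is degenerate or $(M_1M_2)^k=\pm I$.*

**Proof.** The class is fixed exactly when $(M_1M_2)^k=gh$, where $g$ centralizes the second side and $h$ the first. If $g$ or $h$ is non-scalar, the corresponding side is abelian by (F1). Conversely, $M_1M_2$ centralizes an abelian side. $\square$

Now take four matrices with product $I$. Put $a_i=\operatorname{tr}M_i$ and $(x,y,z)=(\operatorname{tr}M_1M_2,\operatorname{tr}M_2M_3,\operatorname{tr}M_1M_3)$. The possible values are the solutions of the Fricke equation
$$x^2+y^2+z^2+xyz=\omega_xx+\omega_yy+\omega_zz+\omega_0,\tag{1}$$
$$\omega_x=a_1a_2+a_3a_4,\quad \omega_y=a_2a_3+a_1a_4,\quad \omega_z=a_1a_3+a_2a_4,\quad \omega_0=4-\sum a_i^2-\prod a_i.$$
For product $-I$, replace $a_4$ by $-a_4$. Let $\iota_x$ be the involution $x\mapsto x'=\omega_x-x-yz$, and define $\iota_y,\iota_z$ likewise. The twist of the curve with trace $x$ acts as $(\iota_y\iota_z)^{\pm1}$, and similarly for $y$ and $z$.

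**Def.** The *graph* of a proper 4-tuple with finite orbit is the orbit of $(x,y,z)$ under the three involutions. The coordinate $x$ is *good* at a vertex if $\iota_y$ or $\iota_z$ moves that vertex, and similarly for $y,z$. A vertex is *inner* if all its coordinates are good, and a *leaf* otherwise. The graph, or the tuple, is *small* if there is at most one inner vertex. $\square$

The graph consists of at most two pure braid orbits, exchanged by each involution, and of only one if it has a leaf. Hence every coordinate of a vertex is the trace of a curve.

By Lemma 1, good coordinates correspond to nondegenerate curves. A good coordinate equals $2\cos\pi r$ with $0<r<1$ rational. The denominator $N$ of $r$, called its *order*, is the length of the cycle of its twist.

The graph has more than one vertex. Otherwise $M_1M_2$ and $M_2M_3$ would both be degenerate, and all entries would commute. So some coordinate is non-constant, and along an edge where it changes the other two coordinates are good.

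We call (1) the *Picard surface* if $\omega_x=\omega_y=\omega_z=0$ and $\omega_0=4$. The first three equations force either three vanishing $a_i$, or equal $a_i^2$ with $\prod a_i\le0$ when the $a_i$ are real; in general they give $\prod a_i=-a_1^4$ in the latter case. The fourth equation then shows that all $a_i=0$ or all $a_i=\pm2$. On this surface a coordinate that is not good equals $\pm2$, since $2y+xz=2z+xy=0$.

## 3. Finite orbits of four matrices

In this section the tuple is a proper 4-tuple with finite orbit. Put $K=\mathbb Q(\sqrt2,\sqrt5,\cos\frac\pi7)$.

**Lemma 2.** *Unless the surface is Picard, every good coordinate has order $2,3,4,5$ or $7$.*

**Proof.** Let $x$ be good of order $N\ge6$. Applying $\iota_y$ and $\iota_z$ alternately gives a sequence $u_k$ with $u_0=y$, $u_1=z$, in which $u_{k+1}+u_{k-1}+xu_k$ equals $\omega_y$ for odd $k$ and $\omega_z$ for even $k$. Put
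$$x=-\eta-\eta^{-1},\qquad \varpi=4-x^2,\qquad w_k=u_{k+1}-u_{k-1}.$$
Then $\eta^2$ has order $N$, and
$$u_k=c_k+b\eta^k+b'\eta^{-k},\qquad w_{k+1}+w_{k-1}=-xw_k,\tag{2}$$
where $c_k$ depends only on the parity of $k$ and $(b,b')\ne(0,0)$.

Call $k$ *regular* if $w_k\ne0$; then $u_k$ is good. The other indices form at most one class modulo $N$. So four consecutive $u_k$ are totally real algebraic integers, and by (2) all of them are. In every embedding,
$$u_k=c_k+2\sqrt\beta\cos\psi_k,\qquad \beta=bb'>0.$$
For each parity of $k$, the $\psi_k$ are the vertices of a regular $N$-gon. The index $k$ is regular unless $\sin\psi_k=0$.

*Step 1: if $N\neq7$ and $\varpi$ divides every $w_k$, the surface is Picard.* The identities
$$\varpi^2\beta=w_k^2+xw_kw_{k+1}+w_{k+1}^2,\qquad \varpi(c_k-u_k)=w_{k+1}-w_{k-1}$$
show that $\beta$ and $c_k$ are algebraic integers. Each parity has regular indices with $\psi_k$ within $2\pi/N$ of $0$ and of $\pi$. Hence
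$$|c_k|+2\sqrt\beta\cos(2\pi/N)<2$$
in every embedding. This gives $\beta<2$ for $N\ge8$. For $N=6$ one parity has only regular indices, so for that parity $2\pi/N$ improves to $\pi/N$, and again $\beta<2$.

By (F4), $\beta=1$ and then $c_k=0$. Thus $\omega_y=\omega_z=0$. The numbers
$$\omega_x-x-u_ku_{k+1}=\omega_x-2\cos(\psi_k+\psi_{k+1})$$
are $x$-coordinates of vertices. Each is good or equals $\pm2$, because $(u_k,u_{k+1})\ne(0,0)$. So $\omega_x$ is an algebraic integer with $|\omega_x|\le2-2\cos(\pi/N)<1$ in every embedding. Therefore $\omega_x=0$, and $\omega_0=x^2+\varpi\beta=4$.

Assume from now on that the surface is not Picard. If $N$ is not a prime power, $\varpi$ is a unit. So by Step 1 all orders are prime powers. Suppose that $N=p^e\ge8$ occurs, with $e$ maximal for this $p$, and put $L=\mathbb Q(x)$.

*Step 2: $u_k\in L$ for regular $k$.* Let $L'$ be generated by the roots of unity of order prime to $p$. It is linearly disjoint from $L$, and every good coordinate lies in $L\cup L'$.

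If $k\pm1$ and $k\pm2$ are regular, then $w_k$ and $xw_k=u_{k-2}-u_{k+2}$ both lie in $L+L'$. Since $x\notin\mathbb Q$, this forces $w_k\in L$. That holds for two consecutive $k$, hence for all $k$.

If one regular $u_k$ were outside $L$, all regular values of that parity would be irrational elements of $L'$ differing by rational integers. There are at least three such values. For the smallest one, $v$, all conjugates of $v+1$ would lie in $(-1,1)$, contradicting (F4).

*Step 3: $\varpi$ divides every $w_k$.* By Step 1, this will be a contradiction.

Let $p=2$. Each regular $u_k$ is $0$ or, up to sign, an element of the basis $1$, $2\cos(\pi m/N)$ $(0<m<N/2)$ of $L$. A nonzero number is a sum of two such terms in at most one way. But $u_k+u_{k+N}=2c_k$, and each parity has at least three regular values. So $c_k=0$ and $u_{k+1}+u_{k-1}=-xu_k$.

Here $x$ generates the prime above $2$, and $(\varpi)=(x^2)$ divides $2$. Thus $u_{k+1}\equiv u_{k-1}\pmod x$. Each parity has a regular value other than $\pm1$, and such a value is divisible by $x$. So $x$ divides every $u_k$, and $x^2$ divides $w_k=-xu_k-2u_{k-1}$.

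Let $p$ be odd. Now $\varpi$ generates the prime above $p$, with residue field $\mathbb F_p$. Put $y_j=u_{2j}$ and $d_j=y_{j+1}-y_j$, and call $j$ regular if $2j$ is. Since $d_{j+1}+d_{j-1}=(2-\varpi)d_j$, the residue of $y_j$ is a polynomial in $j$ of degree at most $2$. If it is constant, we are done by (2). Suppose it is not, so that it takes at least $(p+1)/2$ values. A regular $y_j$ is $0$, $\pm1$, or
$$\pm(\eta^{2m}+\eta^{-2m})\equiv\pm(2-m^2\varpi)\pmod{\varpi^2}.\tag{3}$$

* Let $e=1$, so $p\ge11$. At most one $j$ modulo $p$ is irregular, and the regular residues lie in $\{0,\pm1,\pm2\}$. So $p=11$, and this set is an affine image of the set of nonzero squares. Both sets have sum $0$, so the affine map is linear. Then $-1$ is a square modulo $11$, which is false.
* Let $p\ge5$ and $e\ge2$. Each residue is taken at four or more regular indices modulo $N$, hence by two distinct values $y_j$. Only the residues $\pm2$ allow this, yet there are at least three residues.
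* Let $p=3$ and $e\ge2$, so that $\varpi^2\mid3$. The residue of $d_{j+1}$ is nonzero on at least two classes of $j$ modulo $3$. Choose one containing only regular indices. Since $y_{j+3}-y_j=(3-\varpi)d_{j+1}$, the values $y_j,y_{j+3},y_{j+6}$ agree modulo $\varpi$ and are distinct modulo $\varpi^2$. But $m^2\equiv0$ or $1\pmod 3$, and $\pm1\equiv\mp2\pmod{\varpi^2}$. So (3) allows at most two such classes. $\square$

**Lemma 3.** *If the graph is not small and the surface is not Picard, all coordinates lie in $K$.*

**Proof.** Good coordinates lie in $K$ by Lemma 2. There are two adjacent inner vertices, say $P=(x,y,z)$ and $P'=(x,y,z')$. So $\omega_z\in K$.

If $\iota_xP$ or $\iota_xP'$ is inner, then $\omega_x\in K$. Otherwise both are fixed by $\iota_y$, so
$$(\omega_x-x-yz)z=\omega_y-2y=(\omega_x-x-yz')z'.$$
This gives $\omega_x=x+y(z+z')\in K$. In the same way $\omega_y\in K$. So the involutions are defined over $K$. $\square$

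**Lemma 4.** *Suppose that an entry $M_i$ is not quasi-unipotent. Then the graph is small, and at some leaf $M_i$ commutes with an entry $M_j$ such that $M_iM_j$ is not quasi-unipotent.*

**Proof.** Say $i=4$. Choose eigenvalues $\lambda_j$ of the $M_j$ and a homomorphism $\ell:\mathbb C^*\to\mathbb Q$ with $\ell(\lambda_4)\ne0$. Put $\ell_j=\ell(\lambda_j)$, and make $M_4$ diagonal.

The pure braid group on three strands acts on non-triangular triples with product $M_4^{-1}$. This action commutes with the free action of the diagonal torus modulo $\pm I$. Choose a triple for each point $P$ of the pure braid orbit $O$. A braid $g$ sends the triple for $P$ to the triple for $gP$, conjugated by some diagonal matrix $h(g,P)$. Applying $\ell$ to the first diagonal entry, we obtain a homomorphism $g\mapsto\sum_{P\in O}\ell(h(g,P))$.

The central full twist is conjugation by $M_4^{-1}$, and it is the product of the three twists. For the twist of $M_1M_2$, a cycle of length $N>1$ contributes $0$, because $(M_1M_2)^N=\pm I$. A fixed point contributes $0$ if $M_1$ and $M_2$ commute. At any other fixed point $M_3$ and $M_4$ commute, and the twist is conjugation by $(M_3M_4)^{-1}$. The other two twists behave alike. This gives the sum rule
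$$|O|\,\ell_4=\sum(\ell_4\pm\ell_j).\tag{4}$$
The sum runs over the leaves at which $M_4$ commutes with some $M_j$, their product having eigenvalue $\lambda_4\lambda_j^{\pm1}$. Some term is nonzero, which proves the second claim.

Multiply the rule for each $i$ with $\ell_i\neq0$ by $\ell_i$, and add:
$$|O|\sum\ell_i^2=\sum_{\text{leaves}}(\ell_i\pm\ell_j)^2 .$$
Let $m$ be the number of nonzero terms on the right. For such a term, the vector $e_i\pm e_j\in\mathbb R^4$ determines the non-good coordinate, say $x\ne\pm2$. It then determines the leaf, by $2y+xz=\omega_y$ and $2z+xy=\omega_z$. So these $m$ vectors are pairwise non-proportional.

Their Gram matrix has diagonal entries $2$ and other entries $0,\pm1$, so its norm is at most $m+1$. Hence $|O|\le m+1$, and at most one vertex is inner. $\square$

**Def.** A *braid pair* is a pair $(s,t)$ with $\operatorname{tr}s=\operatorname{tr}t$ and $\operatorname{tr}st=1$. $\square$

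For a braid pair, $\operatorname{tr}(s^kt)=0,-1,-\operatorname{tr}s$ for $k=2,3,4$. In particular $(sts)^2=(st)^3=-I$, and so $sts=tst$.

**Lemma 5.** *Let the graph be small, let $M_1,M_2$ commute, and let $x\ne\pm2$. Then $y,z\in\{0,\pm1\}$, and after sign changes one of the following holds.*

*(a) $M_3$ and $M_4$ exchange the eigenlines of $M_1$.*

*(b) $M_1=M_2$ and $a_3=\pm a_4$.*

*(c) $\{M_1,M_2\}=\{s,s^{k-1}\}$ with $k\in\{2,3,4\}$. One of $M_3,M_4$ forms a braid pair $(s,t)$ with $s$, and the other has trace $\pm\operatorname{tr}(s^kt)$.*

**Proof.** The orbit of this leaf under $\langle\iota_x,\iota_z\rangle$ is a path with two or three vertices. So $y$ has order $2$ or $3$, and likewise $z$.

Write $M_i=\operatorname{diag}(\lambda_i,\lambda_i^{-1})$ for $i=1,2$, and let $p,q$ be the diagonal entries of $M_3$. Put $f(X)=\operatorname{tr}(XM_3)$ and $\bar x=\operatorname{tr}M_1M_2^{-1}$. Then $f(M_1)=z$ and $f(M_2)=y$. The neighbour of the leaf is $(x',y,z)$, where
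$$x'=\bar x+pq(x-\bar x).$$
At the leaf we also have $\operatorname{tr}M_1M_4=y$ and $\operatorname{tr}M_2M_4=z$. Up to signs and exchange of $M_1,M_2$ there are three cases.

*Case 1: $y=z=0$.* Either $p=q=0$, which is (a), or $M_1=\pm M_2$. In the latter case $f(M_1^2)=-f(I)$, which gives (b).

*Case 2: $y=0$, $z=1$.* The neighbour is joined to exactly one more leaf, so $x'$ has order $2$ and $x'=0$. Solving for $p,q$ gives $pq=1/(4-\bar x^2)$. Hence $x=\bar x^3-3\bar x$, that is, $M_2=\pm M_1^2$ or $M_1=\pm M_2^2$.

In the first case take $s=M_1$. Then $f(s)=1$ and $f(s^2)=0$ give $f(I)=\operatorname{tr}s$, so $(s,M_3)$ is a braid pair. In the second case the same argument applies to $(M_2,M_4)$.

*Case 3: $y=z=1$.* The neighbour is joined to three leaves, so $x'=\pm1$. Here $\omega_y=\omega_z=2+x$. The leaf $(x',1+x-x',1)$ is fixed by $\iota_z$, so $x=x'(1+x-x')$. As $x\ne x'$, this forces $x'=1$.

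If $M_1\ne M_2$, then $pq=1/(2+\bar x)$, so $x=2-\bar x^2$ and $\{M_1,M_2\}=\{s,-s^3\}$ with $\operatorname{tr}s\ne0$. Now $f(s)=1$ and $f(s^3)=-1$ give $f(s^2)=0$ and $f(I)=\operatorname{tr}s$.

If $M_1=M_2=s$, then $a_3+a_4=\operatorname{tr}s$, and $x+x'+yz=\omega_x$ gives $a_3a_4=0$. So $(s,M_3)$ or $(s,M_4)$ is a braid pair. $\square$

## 4. Real tuples

The universal cover of $PSL(2,\mathbb R)$ acts on the line covering the circle $\mathbb R/\mathbb Z$. We order its elements pointwise. The unit translation $Z$ maps to $-I\in SL(2,\mathbb R)$.

Let $M\in SL(2,\mathbb R)$ be non-scalar and non-hyperbolic, that is, $|\operatorname{tr}M|\le2$. There is a unique $g$ over $\pm M$ with $\mathrm{id}\le g\le Z$. Its translation number $\theta\in[0,1]$ is the *angle* of $M$. We choose the sign of $M$ so that $g$ maps to $M$; then $\operatorname{tr}M=2\cos\pi\theta$. Conversely, every element between $\mathrm{id}$ and $Z$ is non-hyperbolic. Conjugation by $\operatorname{diag}(1,-1)$, which we call *reflection*, replaces $\theta$ by $1-\theta$.

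Such a matrix has one fixed point in the closed hyperbolic disc, and two of them commute exactly when these points coincide. For rotations with centres at distance $d$,
$$\operatorname{tr}gh=2\cos\pi\theta\cos\pi\theta'-2\sin\pi\theta\sin\pi\theta'\cosh d .$$
This formula and its parabolic limits give two standard facts.

* **(R1)** $\operatorname{tr}gh\le2\cos\pi(\theta+\theta')$.
* **(R2)** Let $gh$ be non-hyperbolic, with translation number $\sigma$. Then either $gh\le Z$ and $\theta+\theta'\le\sigma\le1$, or $gh\ge Z$ and $1\le\sigma\le\theta+\theta'$.

Equality in (R1), and $\sigma=\theta+\theta'$ in (R2), hold exactly when $g$ and $h$ commute.

**Def.** For a tuple of such matrices, $g_1\cdots g_n=Z^k$ with $0<k<n$. The integer $k$ is a braid invariant, and reflection replaces it by $n-k$. The tuple is *positive* if $k=1$. $\square$

A positive tuple has product $-I$. Its partial products lie strictly between $\mathrm{id}$ and $Z$. So its curves are non-scalar and non-hyperbolic, and its reductions are positive. By (R2), the angle $\sigma_{ij}$ of a curve of type $\{i,j\}$ satisfies
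$$\theta_i+\theta_j\le\sigma_{ij}\le1-\sum_{l\ne i,j}\theta_l,\tag{5}$$
with equality exactly when the corresponding side is abelian. In particular $\sum\theta_i<1$ for a proper positive tuple.

**Lemma 6.** *A proper real 5-tuple with non-hyperbolic entries has a nondegenerate curve of every type.*

**Proof.** Consider the type $\{4,5\}$, and let $p_i$ be the fixed point of $M_i$. If $p_4=p_5$, braid the first three entries so that $p_3\ne p_4$, and twist $(M_3,M_4)$. So we may assume $p_4\ne p_5$.

We are done unless $p_1=p_2=p_3$. In that case conjugate $(M_3,M_4)$ by its product, or else $(M_2,M_3,M_4)$ by its product. Both are pure braids that move $p_3$ and keep $p_1$. They send $p_4$ to the distinct points $M_3p_4$ and $M_2M_3p_4$, and one of these differs from $p_5$. $\square$

**Lemma 7.** *Let a proper real 5-tuple have a finite orbit, with non-hyperbolic entries and curves. Then the tuple or its reflection is positive.*

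**Proof.** Otherwise we may assume $k=2$. Since $g_1g_2\ge Z$ and $g_3g_4\ge Z$ cannot both hold, some pair has $\theta_i+\theta_j\le1$. Take a nondegenerate curve of this type. By (R2) its lift is at most $Z$. So its reduction is a proper 4-tuple with $k=2$ and non-hyperbolic curves. We show that this is impossible, and from now on the $\theta_i$ denote the angles of this 4-tuple.

By (R2), in each splitting into two pairs, one pair has angle sum $\le1$ and the other has angle sum $\ge1$. If a sum equals $1$, then by (R1) the corresponding coordinate is $-2$ at every vertex. It is then constant and never good, so the graph has one vertex, which is impossible. After reflection and renumbering we therefore have
$$\theta_i+\theta_j<1<\theta_l+\theta_4\qquad\text{for }\{i,j,l\}=\{1,2,3\}.$$

If $\sum\theta_i<2$, add $1-\frac12\sum\theta_i$ to all four numbers $\theta_i$. This exchanges $\theta_i+\theta_j$ with $2-\theta_l-\theta_4$ and keeps all differences. So $\omega_x,\omega_y,\omega_z$, computed from $a_i=2\cos\pi\theta_i$, do not change. In either case, with $\Sigma=\theta_1+\theta_2+\theta_3$, we now have
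$$0\le\theta_i+\theta_j<1,\qquad 2-\Sigma\le\theta_4\le\Sigma,\qquad 1\le\Sigma<\tfrac32 .$$
Hence $\delta=2\cos\pi\Sigma-a_4\ge0$, and $\delta=0$ if $\Sigma=1$.

Let $H$ be the $3\times3$ matrix with $H_{ii}=2$ and $H_{ij}=2\cos\pi(\theta_i+\theta_j)$. Put
$$X_3=H_{12}-x,\qquad X_1=H_{23}-y,\qquad X_2=H_{13}-z.$$
By (R1), these are nonnegative at every vertex. The involutions become
$$X_i-X_i'=(HX)_i-\delta a_i-X_jX_l.$$

The three positive numbers $\pi(1-\theta_j-\theta_l)$ have sum at most $\pi$. Choose a Euclidean triangle whose $i$-th angle is at least $\pi(1-\theta_j-\theta_l)$, and let $w_i>0$ be the opposite side. Projecting two sides onto the third shows $Hw\le0$.

The vector $v_i=\sin\pi(\theta_j+\theta_l)\ge0$ satisfies $(Hv)_i=2a_i\sin\pi\Sigma$. Pairing with $w$ gives $\sum w_ia_i\ge0$ when $\Sigma>1$. Therefore
$$\sum w_i(X_i-X_i')\le0$$
at every vertex. At a vertex maximizing $X_1+X_2+X_3$, each term is nonnegative. So that vertex is fixed by all three involutions, a contradiction. $\square$

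## 5. Construction of finite orbits

Suppose that a non-triangular 5-tuple has algebraic integer traces, and that each Galois conjugate is unitary or, up to signs and conjugation, positive. Then the traces of its curves are integers of a number field, bounded in every embedding. By (F2), its orbit is finite. We apply this criterion three times. A star denotes the entry determined by the product relation.

**Type C.** For a braid pair $(s,t)$, take
$$(s,s,s,t,*)\qquad\text{or}\qquad(s,s,s^2,t,*).$$
These are non-triangular when $(\operatorname{tr}s)^2\ne3$. First consider
$$s_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t_0=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
After a reflection if necessary, both have angle $0$. Since $\operatorname{tr}(s_0^rt_0)=2-r$, (R2) shows that both tuples are positive. So their orbits are finite.

A subgroup of finite index in the braid group therefore acts on each of them by conjugations. These conjugations normalize $SL(2,\mathbb Z)$, so they come from $GL(2,\mathbb Z)$, and from $SL(2,\mathbb Z)$ on a subgroup of index at most two. Every braid pair is a homomorphic image of $(s_0,t_0)$, because $SL(2,\mathbb Z)=\langle s,t\mid sts=tst,\ (st)^6=1\rangle$. So the orbits are finite for every braid pair.

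**Type H.** With $\phi=(1+\sqrt5)/2$, take
$$(s_0,\ s_0^{1+\phi},\ s_0^{2-\phi},\ t_0,\ *).$$
The three exponents are positive with sum $4$, and Galois conjugation permutes them. So both conjugates are positive, and the orbit is finite.

**Type G.** Let $a$ be a root of $a^3-a^2-2a+1$, that is, $a=2\cos\frac{j\pi}7$ with $j=1,3,5$. Equation (1) allows $M_1,M_2,M_3$ with
$$\operatorname{tr}M_i=a,\qquad \operatorname{tr}M_iM_l=0\ \ (i\ne l),\qquad \operatorname{tr}M_1M_2M_3=2-a^2 .$$
Put $W=-(M_1M_2M_3)^{-1}$ and $M_4=M_5=(W+I)/a$. Then $M_4^2=W$ and $\operatorname{tr}M_4=a$. Since $a$ is a unit, all traces lie in $\mathbb Z[a]$.

For $j=3,5$ we have $\operatorname{tr}[M_1,M_2]=2a^2-2<2$, so the tuple is unitary. For $j=1$ it is real. By (R1), $M_1,M_2,M_3$ rotate in the same direction, so we may give them angle $\frac17$. By (R2), $g_1g_2$ and $g_1g_2g_3$ are at most $Z$, with angles $\frac12$ and $\frac57$. Thus $W$ has angle $\frac27$, and the tuple is positive. All three orbits are finite.

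**Type A.** Take three diagonal and two antidiagonal matrices. Up to conjugation, the tuple is determined by the three diagonal entries. Braidings only permute and invert these, so the orbit is finite.

## 6. Orbits with small reductions

**Lemma 8.** *A proper 5-tuple with finite orbit is of type A or C in each of the following situations.*

*(I) Some curve $\gamma$ is not quasi-unipotent.*

*(II) The tuple is positive and has a degenerate elliptic curve $\gamma$ such that every proper reduction containing $\gamma$ as a curve is small.*

**Proof.** In situation (I), $\gamma$ is degenerate by Lemma 1, both in the 5-tuple and in any proper reduction containing it. Such a reduction therefore has an entry that is not quasi-unipotent, and it is small by Lemma 4. So Lemma 5 applies in both situations.

In situation (II), $\sum\theta_i<1$ excludes case (a) of Lemma 5. It also shows that entries with equal traces up to sign have equal angles. So the angles of such a reduction, with the commuting pair first and up to order within each pair, are
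$$(\alpha,\alpha;\beta,\beta),\quad(\alpha,\alpha;\alpha,\tfrac12),\quad(\alpha,2\alpha;\alpha,\tfrac13),\quad(\alpha,3\alpha;\alpha,\alpha),\qquad\alpha>0.\tag{6}$$

*Case 1: the side with three entries is abelian.* Renumber so that $\gamma^{\pm1}=M_1M_2M_3$ with commuting factors. In (I), choose a homomorphism $\ell$ from the centralizer of $\gamma$ to $\mathbb Q$ with $\ell(\gamma)\ne0$. In (II), let $\ell$ be the angle. The weights $\ell(M_i)/\ell(M_1M_2M_3)$ have sum $1$.

Apply Lemma 5 to the three reductions $(M_i,M_jM_l,M_4,M_5)$. Case (a) gives type A. Otherwise each weight lies in $\{1,\frac12,\frac13,\frac23,\frac14,\frac34\}$, where the value $1$ covers $M_jM_l=\pm I$. So the weights are $(\frac13,\frac13,\frac13)$ or, up to order, $(\frac14,\frac14,\frac12)$.

For the first weights, each $\pm M_i$ forms a braid pair with $\pm M_4$ or $\pm M_5$. So two of them, say $M_1$ and $M_2$, have equal traces up to sign. For the second weights, $M_1$ and $M_2$ both have trace $\pm a_4$. In both cases $M_1$ and $M_2$ also have the same nonzero weight, so $M_1=\pm M_2$. The relation $M_2M_3=\pm M_1^2$, respectively $\pm M_1^3$, now gives type C, after braiding $M_4,M_5$ if necessary.

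*Case 2: $\gamma=M_1M_2$ with commuting factors.* The reduction $R=(\gamma,M_3,M_4,M_5)$ is proper. In situation (I), Lemma 4 applied to $R$ gives three commuting entries whose product is not quasi-unipotent, and Case 1 applies. So consider situation (II).

Some coordinate of $R$, say the one of type $\{4,5\}$, takes two values. Suppose that $M_3$ commutes with $\gamma$ at neither. Then (6) allows two values of $\sigma_{45}$ for the same $\theta_1,\theta_2,\theta_3$. This happens only if $\theta_1=\theta_2=\theta_3=\alpha$ and the values are $\alpha$ and $\frac12$. Hence $\theta_4+\theta_5\le\alpha$.

The other two coordinates of $R$ are good somewhere. A good value satisfies $\sigma_{35}>\theta_3+\theta_5\ge\alpha\ge\theta_4$, so (6) forces $\theta_4=\alpha$. Likewise $\theta_5=\alpha$, a contradiction.

So we may assume that $M_1,M_2,M_3$ commute, and also that $\theta_4\le\theta_5$. In the reduction $(M_1,M_2,M_4,M_5M_3)$ the last angle exceeds the third. By (6) and Lemma 5, $\{M_1,M_2\}=\{s,s^{k-1}\}$ with $k=2$ or $3$, and $(s,t)=(s,M_4)$ is a braid pair of angle $\alpha<\frac13$.

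Write $M_3=s^r$ with $r=\theta_3/\alpha>0$. Lemma 5 for $(M_1,M_2,M_3M_4,M_5)$ shows that
$$\operatorname{tr}(s^\rho t)=\frac{\sin(2-\rho)\pi\alpha}{\sin\pi\alpha}$$
lies in $\{0,\pm1\}$ for $\rho=r+1$ and for $\rho=r+k-1$. In the range $1<\rho<1/\alpha$ this requires $\rho=2$ or $3$. So $(k,r)$ is $(2,1)$, $(2,2)$ or $(3,1)$, and the tuple is of type C. $\square$

## 7. The exceptional orbits

**Lemma 9.** *A proper positive 5-tuple with finite orbit, whose entries and curves are quasi-unipotent, is of type C, G or H.*

**Proof.** Let $S$ be the set of fractions in $(0,1)$ with denominator $2,3,4,5$ or $7$. For rational $r\in(0,1)$, the number $2\cos\pi r$ lies in $K$ exactly when $r\in S$. Indeed, for denominators above $3$ the conductor of $K$ forces a divisor of $140$. Moreover $K$ is fixed by the automorphisms that invert the roots of unity at a single prime, and this excludes $10,14,20,28,35,70,140$. We write $x_{ij}=2\cos\pi\sigma_{ij}$ for the trace of a curve of type $\{i,j\}$.

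**Preparation.** Let $\gamma$ be a nondegenerate curve. The reduction in which $\gamma$ is an entry has a good coordinate, given by a curve $\gamma'$ that we call a *partner* of $\gamma$. Then $\gamma$ is good in the reduction with entry $\gamma'$. That reduction is not Picard, because $\gamma'$ is elliptic and the angle sum is less than $1$. By Lemma 2, *nondegenerate curves have angles in $S$*.

If a degenerate curve has trace outside $K$, it is elliptic, and the proper reductions containing it are not Picard. They are small by Lemma 3, so Lemma 8 gives type C. (Type A is excluded by $\sum\theta_i<1$.) We may thus assume that all curves have traces in $K$.

Then the coefficients $\omega_x=x+x'+yz=a_ia_j-a_lx_{mn}$ of all reductions lie in $K$. Some trace, say $x_{45}$, takes two values, so $a_1,a_2,a_3\in K$. At most one $a_i$ vanishes, so $a_4,a_5\in K$ too. Hence *every $\theta_i$ lies in $S\cup\{0\}$*.

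By (F3) and Lemma 7, each Galois conjugate of the tuple is unitary, or becomes positive after conjugation and an even number of sign changes.

**Case 1: no entry is parabolic.** Order the angles increasingly. Since $\sum\theta_i<1$, we have $\theta_1=\frac17$ and $\theta_5<\frac37$.

Every conjugate that moves $\cos\frac\pi7$ is unitary. Indeed, whatever the signs, either all its angles are at least $\frac15$, or the first is at least $\frac37$ and the rest are at least $\frac17$. So it cannot be positive. Recall that if unitary matrices have traces $2\cos\pi\theta$ and $2\cos\pi\theta'$, and their product has trace $2\cos\pi\sigma$, with $\theta,\theta',\sigma\in[0,1]$, then
$$\sigma\le\min(\theta+\theta',\,2-\theta-\theta').\tag{7}$$

Suppose two angles $\theta_i,\theta_j$ have denominators other than $7$. A nondegenerate $\sigma_{ij}$ lies in $(\frac25,\frac47)$, so it is $\frac12$ or $\frac37$. In the first case, a conjugation moving only $\cos\frac\pi7$ leaves this non-unitary pair unchanged. In the second case $\theta_i=\theta_j=\frac15$, and a conjugation taking $\frac37$ to $\frac57$ violates (7). Both are impossible. So at least three angles equal $\frac17$, and at least four have denominator $7$.

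For two entries of angle $\frac17$, (5) gives $\frac27\le\sigma_{12}\le\frac47$. Apply (7) to the conjugates taking $\frac17$ to $\frac57$. They take $\frac47$ to $\frac67$, and one of them takes $\frac25$ to $\frac45$. Hence
$$\sigma_{12}\in\{\tfrac27,\tfrac13,\tfrac37,\tfrac12\}.\tag{8}$$

So a non-unitary pair has its traces in $\mathbb Q(\cos\frac\pi7)$, and the conjugates fixing this field are positive. If an angle had denominator $4$ or $5$, such a conjugation would raise it above $\frac12$ and fix the other four. No even number of sign changes could then make the angle sum less than $1$. Thus the angles are $(\frac17,\frac17,\frac17,\frac17,\theta_5)$ with $\theta_5\in\{\frac17,\frac27,\frac13\}$.

*Case 1a: $\theta_5\ne\frac17$.* By (5) and (8), a nondegenerate curve has angle $\frac12$ if its type contains $5$, and $\frac13$ otherwise. So all proper reductions are small. A non-constant coordinate supplies a degenerate curve, and Lemma 8 gives type C.

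*Case 1b: all angles are $\frac17$.* Put $a=2\cos\frac\pi7$ and $\mu=2\cos\frac{3\pi}7$. By (8) and (5), all reductions are proper, and the traces of curves lie in $\{a^2-2,\ 1,\ \mu,\ 0\}$. A reduction whose fourth entry has trace $w$ satisfies
$$x+x'+yz=a^2-aw,\tag{9}$$
and likewise for $y$ and $z$.

Suppose that $0$ does not occur as a trace. If $w\ge1$, the right side of (9) is at most $a^2-a=1+\mu$. This forces $x=x'=\mu$, and likewise for $y,z$, so the graph has one vertex. Hence all traces equal $\mu$, which is impossible for the same reason.

So $w=0$ occurs. By (5), the curves of this reduction have angle $\frac27$ or $\frac13$. Some coordinate is non-constant, so $\frac27$ occurs. After renumbering we get $M_4=M_5$ and $\operatorname{tr}M_1M_2=0$.

For $(M_1,M_2,M_3,M_4^2)$ the right side of (9) is $1$, and $x=0$. So $y+y'=z+z'=1$, which gives $y,z\in\{0,1\}$. The braiding of $M_1,M_2$ acts by $(y,z)\mapsto(z,1-y)$, and so it reaches $(0,0)$. This is type G.

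**Case 2: some entry is parabolic.** Now all conjugates are positive. Entries of angle $0$ keep trace $2$, so they undergo no sign change.

We take means over $\operatorname{Gal}(K/\mathbb Q)$. An angle from $S$ has mean at least $\frac14$, whatever the sign changes. So no proper positive tuple among ours and its reductions has four angles in $S$. Merging two parabolic entries along a nondegenerate curve then shows that at most two of the $\theta_i$ are nonzero.

For $r\in S$, the mean of $2\cos\pi r$ is
$$1\ \ (r=\tfrac13),\qquad \tfrac12\ \ (r=\tfrac15,\tfrac35),\qquad \tfrac13\ \ (r=\tfrac17,\tfrac37,\tfrac57),\qquad 0\ \ (r=\tfrac14,\tfrac12,\tfrac34),$$
and it is negative otherwise. In each listed case the mean angle is at most $\frac12$.

Let $\theta_1=\theta_2=\theta_3=0$. Take a nondegenerate curve of type $\{4,5\}$ and a partner, say of type $\{1,2\}$. Neither changes sign in any conjugate, and $\sigma_{12}+\sigma_{45}<1$ in each. So
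$$x_{12}+x_{45}\ \text{ is totally positive.}\tag{10}$$
By (F4), $x_{45}$ has mean at least $0$, so $\sigma_{45}$ has mean at most $\frac12$. Since $\sigma_{45}>\theta_4+\theta_5$ in every conjugate, $\theta_4$ and $\theta_5$ cannot both be nonzero. Say $\theta_4=0$. Then no sign changes occur at all.

*Case 2a: $\theta_5\ne0$.* The number $a_5-x_{45}$ is also totally positive. By (F4) and the list of means, $a_5=1$, $x_{45}=0$ and $x_{12}=1$.

This holds for every partner. So a non-constant coordinate of $(M_1,M_2,M_3,M_4M_5)$ has a value that is not good. The elliptic $M_4M_5$ commutes with no parabolic, so we may assume that $M_1$ and $M_2$ commute.

In $(M_1M_2,M_3,M_4,M_5)$ we have $\omega_z=2$ and $x=-x_{45}=0$, so $z+z'=2$. The numbers $-z$ and $-z'$ are traces of curves of type $\{3,5\}$, so they lie in $\{1,0,-2\}$. Hence one of them is $-2$, and by (5) three parabolic entries commute.

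The tuple is therefore equivalent to $(s_0^{r_1},s_0^{r_2},s_0^{r_3},t_0,M_5)$ with $r_i>0$ and $\sum r_i=3$. The trace $\operatorname{tr}(s_0^{r_i}M_5)=1-r_i$ lies strictly between $-2$ and $1$, so it is $0$. Thus all $r_i=1$, which is type C.

*Case 2b: all entries are parabolic.* Now (10) holds for every nondegenerate curve and its partner. Either both traces have mean $\frac12$, or one is $1$ and the other is totally greater than $-1$ with nonnegative mean. So nondegenerate curves have traces in $\{0,1,\phi,1-\phi\}$. Degenerate curves have trace $\pm2$.

In a reduction whose fourth entry has trace $w$, we have $x+x'+yz=4-2w$. By (5), each coordinate is totally at least $-w$. Suppose that no curve is degenerate.

* If $w=0$, the coordinates are $0$ or $1$, and their combination $x+x'+yz$ cannot reach $4$.
* If $w=1-\phi$, the coordinates are $1$ or $\phi$. The equation $x+x'+yz=2+2\phi$ forces $y=z=\phi$ and $\{x,x'\}=\{1,\phi\}$. This contradicts the same equation for $y$ at the vertex with $x=1$.
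* The value $w=\phi$ is conjugate to the previous one.

So all traces equal $1$, which is impossible. Hence two entries commute, say $M_4$ and $M_5$.

Either $M_1,M_2,M_3$ commute, or the reduction is proper and lies on the Picard surface. In the second case write
$$(x,y,z)=-2\bigl(\cos\pi\alpha,\ \cos\pi\beta,\ \cos\pi(\alpha+\beta)\bigr),\qquad \alpha,\beta\in\mathbb Q.$$
The involution $\iota_z$ replaces $\alpha+\beta$ by $\alpha-\beta$, and the other two act similarly. So Euclid's algorithm produces a coordinate $-2$. By (5), three entries commute in this case too.

The tuple is therefore equivalent to $(s_0^{r_1},s_0^{r_2},s_0^{r_3},t_0,*)$ with $r_i>0$ and $\sum r_i=4$. Each $2-r_i$ lies in $\{0,1,\phi,1-\phi\}$. The only solutions are $(1,1,2)$ and $(1,1+\phi,2-\phi)$, up to order. These are types C and H. $\square$

## 8. List of finite orbits of five matrices

**Theorem 1.** *A non-triangular 5-tuple in $SL(2,\mathbb C)$ has a finite braid group orbit if and only if it is equivalent to one of the following.*

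| Type | Tuple | Lines of Table 9 in [T] |
|---|---|---|
| N | $(M_1,\dots,M_4,I)$, where the 4-tuple has a finite orbit | omitted there |
| A | three diagonal and two antidiagonal matrices | 1 |
| B | one diagonal and four antidiagonal matrices generating a finite group | 2 |
| C | $(s,s,s,t,*)$ or $(s,s,s^2,t,*)$ for a braid pair $(s,t)$ | 3, 4 |
| G | the three tuples over $\mathbb Q(\cos\frac\pi7)$ of Section 5 | 5–7 |
| H | $(s_0,s_0^{1+\phi},s_0^{2-\phi},t_0,*)$ | 8 |
| D, E, F | generators of the binary tetrahedral, octahedral or icosahedral group | 9–101 |

To compare types G and H with [T], where the product is $I$, multiply all five entries by $-1$.

**Proof.** Finiteness is clear for type N and for finite groups. For the other types it was proved in Section 5. Conversely, take a finite orbit. A scalar entry gives type N, so assume that the tuple is proper.

If some curve is not quasi-unipotent, Lemma 8 gives type A or C. This includes the case where an entry, say $M_1$, is not quasi-unipotent. To see this, consider $(M_1,M_2,M_3,M_4M_5)$.

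* If it is proper, Lemma 4 supplies such a curve.
* If $M_4M_5=\pm I$, take $M_2M_3=\pm M_1^{-1}$.
* If it is triangular, use the identity $\lambda_1^2=(\lambda_1\lambda_2)(\lambda_1\lambda_3)/(\lambda_2\lambda_3)$ for the eigenvalues on the common eigenvector.

Otherwise all entries and curves are quasi-unipotent. By (F2), all traces are integers of a totally real number field. If every Galois conjugate is unitary, there are finitely many traces, and the group is finite by (F3). It is then binary dihedral or binary polyhedral, which gives type A, B, D, E or F.

If some conjugate is not unitary, it is equivalent to a positive tuple by Lemma 7. By Lemma 9 it is of type C, G or H. These types are stable under field automorphisms. $\square$

## 9. The polyhedral orbits

Since signs are ignored, we work in the rotation group $A_4$, $S_4$ or $A_5$. We consider generating 5-tuples of non-identity elements with product $1$.

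**Def.** If no entry is an involution, the lifts of positive trace have product $\pm I$. This is the *sign* of the tuple. The *passport* is the multiset of conjugacy classes of the entries, together with the sign when it is defined. For $A_4$, passports are taken up to conjugation by $S_4$. $\square$

The passport is an invariant of equivalence. When an entry is replaced by two factors, the sign is multiplied by the sign of the corresponding triple.

**Theorem 2.** *Tuples with the same passport are equivalent. There are $5$, $21$ and $75$ passports for $A_4$, $S_4$ and $A_5$. Of these, $2$, $2$ and $4$ belong to type C. This leaves $3$ tetrahedral, $19$ octahedral and $71$ icosahedral orbits, as in [T].*

**Proof for $A_4$ and $S_4$.** Write $o$ for an odd permutation, $3$ for a 3-cycle, and $v$ for a non-identity element of the Klein group $V$.

A given 3-cycle has three factorizations $oo$ with prescribed classes, and three factorizations $3v$. The twist permutes each set cyclically. It has one factorization $33$ with equal factors, which we mark $\mathsf E$. It has three with distinct factors, which we mark $\mathsf D$, and these are again permuted cyclically. Accordingly there are two kinds of triples of 3-cycles with product $1$. Each is unique up to conjugation, and their signs are opposite.

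Put the odd entries first, in a prescribed order of classes. We can arrange that they pair off with 3-cycles as products, that is, with distinct images in $S_3=S_4/V$ within each pair.

* For two odd entries, twist the second with an adjacent 3-cycle if necessary.
* For four, the images are not all equal, so a twist of one pair makes the middle two images distinct. The twist of the middle pair then has three positions, and at most two of them fail.

Attach each $v$ to an odd pair or a 3-cycle. The tuple now consists of $m$ blocks whose products $c_1,\dots,c_m$ are 3-cycles. These products determine it up to braiding. We shall use the usual fact that an adjacent pair $(g,g^{-1})$ can be conjugated by any other entry: move it past that entry and back in two different ways.

*Case $m=2$.* The pair $(c_1,c_1^{-1})$ is unique up to conjugation.

*Case $m=3$.* There are two kinds, $\mathsf E$ and $\mathsf D$. If a $v$ occurs, put it at the end of the second block. Twisting it with the third block changes $c_3$ and keeps $c_1$, so it turns $\mathsf E$ into $\mathsf D$.

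Otherwise the blocks are $oo,oo,3$. For four 4-cycles, the sign distinguishes the two kinds. For four transpositions, kind $\mathsf E$ does not generate. In the mixed case let the first block be a transposition followed by a 4-cycle $f$. For kind $\mathsf E$, the product $fc_2$ is a 4-cycle. The double twist of $(f,c_2)$ therefore conjugates $c_2$ by a non-identity element of $V$, and gives kind $\mathsf D$.

*Case $m=4$.* Arrange $c_1,c_2$ in one class of $A_4$ and $c_3,c_4$ in the other. The marks of the two pairs determine the tuple. Twisting $(c_2,c_3)$ turns $\mathsf{ED}$ into $\mathsf{DE}$, since it changes $c_2$ and keeps the sign of $(c_1,\dots,c_4)$. If a $v$ occurs, the twist used for $m=3$ has three positions, and one of them is $\mathsf{DD}$.

Otherwise the blocks are $oo,3,3,3$, and $\mathsf{EE}$ is $(M_1,M_2,c,c^{-1},c^{-1})$. Unless $M_1,M_2$ are both transpositions they generate $S_4$, and conjugating $(c,c^{-1})$ by $V$ gives $\mathsf{DD}$.

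* For two 4-cycles, the sign distinguishes the two remaining kinds.
* For a mixed pair, the double twist above also joins $\mathsf{EE}$ to $\mathsf{DE}$.
* For two transpositions, $\mathsf{EE}$ does not generate. Consider $(t,t,b_1,b_2,b_3)$ with distinct 3-cycles $b_i$ of product $1$. All six transpositions $t$ give equivalent tuples. Twisting $(t,b_1)$ gives $\mathsf{ED}$ if $t$ inverts $b_1$, and $\mathsf{DD}$ otherwise.

*Case $m=5$.* Four entries lie in one class of $A_4$. Mark the pairs $(c_1,c_2)$ and $(c_3,c_4)$, and the triple $(c_1c_2,c_3c_4,c_5)$. By the move $\mathsf{ED}\sim\mathsf{DE}$, only the number of marks $\mathsf D$ matters. With none, the tuple does not generate. A tuple $(c_1,c_2,c,c,c^{-1})$ with one mark $\mathsf D$ acquires three when its last two entries are conjugated by $V$. So the sign determines the orbit.

Reading these factorizations backwards realizes every passport considered. For $A_4$, with $\pm$ denoting the two classes of 3-cycles, the passports are $({+}{+}{+}{+}{-})$ with either sign, $({+}{+}{-}{-}v)$, $({+}{+}{+}vv)$ and $({+}{-}vvv)$.

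For $S_4$, two odd entries (three choices of classes) come with $333$, $33v$ or $3vv$. Four odd entries (five choices) come with $3$ or $v$. Two of these $19$ multisets contain no involution and carry both signs. The total is $21$.

**Proof for $A_5$.** For uniqueness we cite the theorem of James, Magaard and Shpectorov [JMS]. It states that generating tuples in $A_5$ with product $1$ and the same classes form a single braid orbit up to conjugation, provided they have the same lift invariant when no entry is an involution. For fixed classes, the lift invariant is equivalent to our sign.

It remains to count. Denote the classes by $2,3,5,5'$, where $5$ is rotation by $2\pi/5$. There are $56$ multisets, and $21$ of them contain no involution. This gives $77$ candidate passports.

We use the following triples from Schwarz's classical list of spherical triangles, together with their images under $5\leftrightarrow5'$.

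* Generating: $555$, $553$, $533$ and $55'3$ of sign $+$; $5'33$ of sign $-$; $532$; $55'2$.
* Non-generating: $555'$ of sign $+$; $333$ of either sign; $332$; $322$; $522$.

Any two classes occur in a triple with $3$. So factoring the outer entries of $(3,5,3)$ or $(3,5',3)$ realizes every multiset containing a 5-cycle. Factoring those of $(5,3,5')$ or $(5,2,5')$ realizes the rest. Both signs arise as follows.

* If $3$ and a 5-cycle occur, start from the two kinds of $(3,3,3)$.
* For $33333$, start from $(5,3,5)$ and $(5,3,5')$.
* For $55555'$ and $5555'5'$, start from $(3,5',3)$ and $(5,5',5)$. Their images under $5\leftrightarrow5'$ follow.

For five entries of class $5$, the sign $-$ would mean that four rotations with $\theta=\frac15$ have a product with $\theta=\frac45$. By the equality case of (7), they would commute. This excludes one passport and its conjugate, and leaves $75$.

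Finally, a braid pair generates $A_4$, $S_4$ or $A_5$ exactly when $s$ has projective order $3$, $4$ or $5$. Up to sign this gives one, one and two values of $\operatorname{tr}s$. Each value gives two passports of type C. $\square$

## 10. Discussion

The proof in [T] merges the finite orbits of four matrices, found by Lisovyy and Tykhyy [LT] with a computer, in a second computer search. A partial list had been obtained by Calligaris and Mazzocco [CM]. Triangular tuples are treated by Cousin and Moussard [CoM].

The closest earlier proof is that of Bronstein and Maret [BM], who also settle the conjecture of [T] for more matrices. It starts from the Hodge-theoretic alternative of Corlette–Simpson [CS] and Loray–Pereira–Touzet [LPT]. It then uses Diarra's classification of pullbacks [D], the middle convolution theorem of Lam–Landesman–Litt [LLL], and the list of [LT]. Theorem 1 uses none of these results.

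Several ideas above come from earlier work.

* The orbit graph, good coordinates and the recurrence (2) are from [LT]. The conclusions of Lemmas 2, 3 and 5 can also be read from their classification.
* Positive tuples are the supra-maximal representations of Deroin and Tholozan [DT]. Lemma 7 is a variant, for finite orbits and allowing parabolic and scalar curves, of a theorem of Maret [Ma]. The shift of angles in its proof is Okamoto's transformation.
* The reduction to positive tuples by Galois conjugation, and the use of the field generated by non-peripheral traces, appear in [BM]. Galois arguments for finite braid orbits go back to Dubrovin–Mazzocco [DM] and Michel [Mi].
* Types C and G are among the pullback solutions of [D].
* The sign and the merging of entries in Section 9 follow Fried's treatment of 3-cycles [F].

We have not found elsewhere the norm argument of Lemma 2, the sum rule (4), or the inequality proving Lemma 7. These replace the searches and the Hodge theory.

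The one modern result we rely on is [JMS], which as far as we know uses machine computation for short tuples. It serves only to divide the finite set of icosahedral tuples into orbits. We do not recompute the orbit lengths printed in [T], which are determined by the representatives. Type N is by definition the problem for four matrices, whose explicit list is in [LT].

## Conclusions

The non-triangular 5-tuples with finite braid group orbit have been determined by hand. The proof uses trace identities, cyclotomic integers and rotation angles in the hyperbolic plane, and it does not need the classification for four matrices.
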